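\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{theoremA}{Theorem~\ref{thm:main}}
\newtheorem*{corollaryA}{Corollary~\ref{cor:sandwich}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\intr}{\operatorname{int}}

\title{Annular Khovanov-Lee homology, full twists, and knotted axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the annular Rasmussen invariants $d_t(L)$ of Grigsby-Licata-Wehrli depend only on the smooth concordance class of the link $L\cup U\subset S^3$, where $U$ is the axis. The concordance is free to knot $U$. More generally, we extend their cobordism inequality to surfaces in $(S^3\times I)\#r\CP$, with $U\times I$ replaced by an arbitrary null-homologous annulus, which the surface may intersect. Both results come from a comparison between $d_t$ and the ordinary Lee homology of a link obtained by inserting full twists. Examples show that the inequality is sharp and that the hypotheses on the annulus cannot be dropped.
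\end{abstract}

\maketitle

\section{Introduction}

Lee's deformation \cite{Lee} of the Khovanov complex \cite{K} is filtered, and from this filtration Rasmussen \cite{Ras} extracted a concordance invariant $s$, later extended to oriented links in \cite{BW}. When a link $L$ lies in the thickened annulus $A\times I$ complementary to an unknot $U\subset S^3$, its complex has a further grading \cite{APS,Rob}. In \cite{GLW}, Grigsby, Licata and Wehrli use it to define a piecewise linear function $d_t(L)$, $t\in[0,2]$, with $d_0(L)=d_2(L)=s(L)-1$.

The topological content of their main theorem \cite[Thm.~1]{GLW} is that $d_t$ is invariant under isotopy in $A\times I$, and that
\begin{equation}\label{eq:GLW}
d_t(L)-d_t(L')\le -\chi(F)+b_0t .
\end{equation}
Here $F\subset S^3\times I$ is an oriented cobordism from $L$ to $L'$, every component of $F$ meets $L$, and $F$ meets $U\times I$ only at $b_0$ births and deaths (see Remark~\ref{rmk:compare}). Since then, Martin \cite{Martin} has constrained the shape of $d_t$ for braid closures, Truong-Zhang \cite{TZ} have constructed a larger family of annular concordance invariants, and Chakraborty \cite{Chak} has given a Floer-theoretic analogue. Yang \cite{Yang} has related annular Khovanov homology to the reduced Khovanov homology of $L\cup U$.

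As far as we know, all earlier cobordism results for $d_t$ hold the axis still. There is a reason for this. In a general concordance of $L\cup U$, the axis splits into several components and becomes knotted. The intermediate stills then have no annular complex, so one cannot argue one elementary cobordism at a time. Our aim is to show that the restriction can nevertheless be removed.

All manifolds and embeddings are smooth. Let $X_r=(S^3\times I)\#r\CP$, $r\ge0$. An \emph{axis concordance} is a properly embedded oriented annulus $C\subset X_r$ from $U\times\{0\}$ to $U\times\{1\}$ with $[C]=0\in H_2(X_r,\partial X_r)$. The homological condition is vacuous when $r=0$. If an oriented surface $F$ has intersection numbers $a_1,\dots,a_r$ with the projective lines of the summands, put
\[\delta(F)=\sum_{i=1}^r|a_i|(|a_i|-1).\]
For oriented annular links $L,L'$, let $J_m(L,L')\subset S^3$ be obtained by placing the reversed mirror of $L$ beside $L'$ in $A\times I$ and giving the whole solid torus $m$ right-handed full twists.

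\begin{theoremA}
Let $L,L'$ be non-empty oriented annular links, and let $t\in[0,2]$.
\begin{enumerate}
\item If $L\cup U$ and $L'\cup U$ are concordant oriented links in $S^3$, by a concordance joining $U$ to $U$, then $d_t(L)=d_t(L')$.
\item If $L$ and $L'$ have the same winding number, then for every $m\ge1$,
\[s(J_m(L,L'))+1\ \le\ d_t(L')-d_t(L)\ \le\ -s(J_m(L',L))-1.\]
\item Let $F\subset X_r$ be an oriented cobordism from $L$ to $L'$, every component of which meets $L$. If $F$ meets some axis concordance transversely in $p$ points, then
\[d_t(L)-d_t(L')\ \le\ -\chi(F)+\delta(F)+p\min(t,2-t).\]
\end{enumerate}
\end{theoremA}

Inequality \eqref{eq:GLW} is contained in the case $r=0$, $C=U\times I$ of part (3). Part (2) mentions no surface at all. It has the following special case, in which $K(m)$ denotes $K$ with $m$ full twists inserted.

\begin{corollaryA}
If $K$ is an annular knot of winding number zero, then $s(K(m))\le d_t(K)+1\le s(K(-m))$ for all $m\ge1$ and $t\in[0,2]$.
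\end{corollaryA}

For large $m$, the outer terms are the invariants $s_-(K)$ and $s_+(K)$ of $K\subset S^1\times S^2$ defined by Manolescu-Marengon-Sarkar-Willis \cite[Thm.~1.4]{MMSW}. Section~\ref{sec:apps} has further applications, to crossing changes of the axis and to right-veering braids. In Section~\ref{sec:examples} we show that part (3) is sharp. We also show that it fails by an arbitrarily large amount if $C$ is allowed to have genus one or an arbitrary homology class, or if $\CP$ is replaced by $\overline{\CP}$.

Several ingredients are borrowed. Modelling $S^1\times S^2$ by full twists goes back to Rozansky \cite{Roz} and Willis \cite{Wil}; see \cite{RSWWZ} for the functoriality of their theory. Twisting along an unknotted component is a familiar tool in link concordance (cf.\ \cite{CKRS}), and the fact that two twists can be undone in $S^1\times S^2$ is classical \cite{Gluck}. The adjunction inequality for $s$, which is part (3) at $t=0$, is due to \cite{MMSW} for null-homologous surfaces and to Ren \cite{Ren} in general. We use their method of splitting off torus links, together with computations of Ren and of Sto\v{s}i\'c \cite{Sto}. The new step is Proposition~\ref{prop:untwist}, which shows that the single filtration on the twisted link controls both filtrations on the untwisted one.

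\section{Algebraic Preliminaries}

Complexes are finite-dimensional over $\C$. Each has a distinguished basis with a real grading $j$ that the differential does not decrease. For a chain $z$, let $\gr(z)$ be the least $j$--grading of a basis element occurring in $z$, with $\gr(0)=\infty$. The grading of a homology class is the greatest grading of a cycle representing it.

\begin{lemma}\label{lem:functional}
Let $z_1,\dots,z_N\in\cC$ be cycles of homological degree $0$ whose classes all have grading $g<\infty$. There is a chain map $\lambda:\cC\to\C$, supported in homological degree $0$, that vanishes on all basis elements with $j>g$ and on none of the $z_i$.
\end{lemma}

\begin{proof}
Let $V\subseteq\cC^0$ be spanned by the boundaries and the basis elements with $j>g$. By hypothesis no $z_i$ lies in $V$. Take a generic linear functional on $\cC^0/V$.
\end{proof}

\begin{lemma}\label{lem:truncate}
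Suppose the basis of $\cC$ has a further integer grading $h$, and $\partial=\partial'+\partial''$, where $\partial'$ preserves $h$ and $\partial''$ raises it by $1$. Suppose the $j$--preserving part $\partial''_0$ of $\partial''$ has no homology in degrees $h>0$. Then every class $\xi\in H(\cC,\partial)$ has a representative $z$ supported in $h\le0$ with $\gr(z)=\gr(\xi)$. The component $z_0$ of $z$ in degree $h=0$ satisfies $\partial''z_0=0$.
\end{lemma}

\begin{proof}
Note that $(\partial'')^2=0$. Let $v\neq0$ be a $\partial''$--cycle in degree $h=H>0$. Its lowest $j$--homogeneous part is a $\partial_0''$--cycle, so it equals $\partial''_0y_1$ for some $y_1$ of the same $j$--grading in degree $H-1$. Then $v-\partial''y_1$ is a $\partial''$--cycle of strictly larger grading. Repeating this, we get $v=\partial''y$ with $y$ in degree $H-1$ and $\gr(y)\ge\gr(v)$.

Now choose a representative $z$ with $\gr(z)=\gr(\xi)$. Its top $h$--component $v$ is a $\partial''$--cycle. If $v$ lies in degree $H>0$, replace $z$ by $z-\partial y$, with $y$ as above. The new cycle is supported in $h\le H-1$, and its grading is no smaller. After finitely many steps $z$ is supported in $h\le 0$. Finally, $\partial''z_0$ is the $h=1$ component of $\partial z=0$.
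\end{proof}

\section{Topological Preliminaries}

As in \cite{GLW}, $U$ is the $z$--axis together with $\infty$, and annular links are drawn in $S^2-\{\mathbb X,\mathbb O\}$, with $\mathbb O$ at infinity. A circle in a diagram is \emph{nontrivial} if it separates $\mathbb X$ from $\mathbb O$. The \emph{winding number} of an oriented annular link is its linking number with $U$. We write $\bar o$ for the reverse of an orientation $o$, and $L^*$ for $L$ with all crossings changed and its orientation reversed. The annular composition $L\amalg L'$ is drawn with $L$ and $L'$ in concentric annuli, $L$ outermost.

\subsection{Annular Khovanov-Lee complex}
The Lee complex $\cC(L)$ of a diagram is built from the cube of resolutions and the Frobenius algebra $\C[x]/(x^2-1)$, with $v_+=1$ and $v_-=x$. We denote its homology by $H(L)$. The distinguished basis consists of resolutions with circles marked by $v_\pm$. Besides its quantum grading $j$, a basis element has a grading $k$: the number of nontrivial circles marked $v_+$ minus the number marked $v_-$. For $t\in[0,2]$, the differential does not decrease
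\[j_t=j-tk=(1-t/2)\,j_0+(t/2)\,j_2\]
\cite[Lem.~3]{GLW}. Write $\gr_t$ for the resulting grading of chains and classes. The grading $\gr_0$ makes sense for any link diagram.

Put $\mathbf a=x+1$ and $\mathbf b=x-1$, and checkerboard color the diagram with the outer region white. For any orientation $o$ of the underlying link, the Lee cycle $\fs_o$ is the $o$--oriented resolution, with each circle marked $\mathbf a$ or $\mathbf b$ according as the color on its left is white or black. If $o$ is the given orientation of $L$, then by definition
\[d_t(L)=\gr_t[\fs_o],\qquad s(L)=\gr_0[\fs_o]+1.\]

We use the following standard facts.
\begin{enumerate}
\item[(L1)] The classes $[\fs_o]$, over all orientations $o$, form a basis of $H(L)$ \cite{Lee}. The number of $1$--smoothings in $\fs_o$ is the number of crossings that are negative for $o$.
\item[(L2)] There is a chain involution $\iota$, acting by signs on the distinguished basis, with $\iota(\fs_o)=\pm\fs_{\bar o}$ for all $o$ \cite[proof of Lem.~3.5]{Ras}. If $L\ne\emptyset$ has orientation $o$, one of the classes $[\fs_o]\pm[\fs_{\bar o}]$ has $\gr_0=s(L)+1$ \cite{BW}.
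\item[(L3)] For an annular composition, or a union with a diagram in a disjoint disk, the complex is the tensor product of the two complexes, and gradings add. After applying $\iota$ to the second factor if necessary, the Lee cycles are $\pm\fs_{o_1}\otimes\fs_{o_2}$.
\item[(L4)] There is a perfect pairing $\langle\,,\rangle:\cC(L)\otimes\cC(L^*)\to\C$ which is a chain map. Up to sign, it pairs a marked resolution with the same resolution carrying the opposite markings \cite[proof of Prop.~3.9]{Ras}. Thus it has degree $0$ for both $j$ and $k$, and it makes $\mathbf a$ and $\mathbf b$ orthogonal. After composing with $\iota$, we have $\langle\fs_{o_1},\fs_{\bar o_2}\rangle\ne0$ iff $o_1=o_2$.
\item[(L5)] An oriented cobordism $S\subset S^3\times I$ without closed components induces a map on Lee homology that preserves homological degree and raises $\gr_0$ by at least $\chi(S)$. It sends $[\fs_o]$ to $\sum_O c_O[\fs_{O'}]$, with every $c_O\ne0$. Here $O$ runs over the orientations of $S$, if any, inducing $o$ on the incoming link, and $O'$ is the induced outgoing orientation. For a single saddle the corresponding statements hold on the chain level \cite[Sec.~4]{Ras} (see also \cite{Pardon}).
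\end{enumerate}

Let $\gamma$ be an arc from $\mathbb X$ to $\mathbb O$ meeting a diagram transversely in $2n$ points, away from the crossings. Let $\Theta$ be the operator that, for each of these points, multiplies the marking of the circle through it by $x$. A circle meets $\gamma$ an odd number of times iff it is nontrivial. So $\Theta$ exchanges $v_\pm$ on nontrivial circles and fixes the other markings; it is the involution of \cite[Lem.~4]{GLW}.

\begin{lemma}\label{lem:theta}\leavevmode
\begin{enumerate}
\item If $\Theta y=y$, then $\gr_t(y)\ge\gr_0(y)$ for all $t\in[0,2]$.
\item If the orientation $o$ has winding number zero, then $\Theta\fs_o=\fs_o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $\Theta$ permutes the basis, and $j_2(e)=j_0(\Theta e)$ for each basis element $e$. If $e$ occurs in $y$, then so does $\Theta e$. Hence $j_0(e)$ and $j_2(e)$ are at least $\gr_0(y)$, and so is their convex combination $j_t(e)$.

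(2) Since $x\mathbf a=\mathbf a$ and $x\mathbf b=-\mathbf b$, we have $\Theta\fs_o=(-1)^\beta\fs_o$, where $\beta$ counts the strands crossing $\gamma$ with black on their left. Colors alternate along $\gamma$, so this count would be $n$ if all strands pointed the same way. Exactly $n$ of them point the other way, and each changes the count by $\pm1$. Therefore $\beta$ is even.
\end{proof}

\subsection{Full twists and torus links}
For an annular link $M$, let $M(m)$ be its image under $m$ right-handed full twists of the solid torus $A\times I$ along a meridional disk. Orientations of $M$ and $M(m)$ correspond, and
\[J_m(L,L')=(L^*\amalg L')(m).\]
For $m\ge1$ and $N=u+v\ge1$, let $T(N,mN)_{u,v}$ be the positive torus link, reoriented so that $u$ components run one way and $v$ the other. We need two results about it.

\begin{theorem}[{Sto\v{s}i\'c \cite[Thm.~1 and Cor.~2]{Sto}}]\label{thm:stosic}
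The Khovanov homology of $T(2l,2ml)_{l,l}$ vanishes in positive homological degrees.
\end{theorem}

\begin{theorem}[{Ren \cite[Thm.~1.1]{Ren}}]\label{thm:ren}
With $a=|u-v|$,
\[s\bigl(T(N,mN)_{u,v}\bigr)=(a-1)(ma-1)-2\min(u,v).\]
\end{theorem}

Let $Z_r$ be the complement of an open ball in $\#r\CP$. The next lemma is the adjunction argument of \cite{MMSW,Ren}, arranged so as to keep track of a homology class.

\begin{lemma}\label{lem:adjunction}
Let $\Sigma\subset Z_r$ be a properly embedded oriented surface without closed components, with boundary $J$. There is a class
\[\xi=\sum_O\xi_O[\fs_{\partial O}]\in H^0(J)\quad\text{with}\quad\gr_0(\xi)\ge\chi(\Sigma)-\delta(\Sigma),\]
where $O$ runs over the orientations of $\Sigma$, and $\xi_O\ne0$ for the given orientation. If $r=0$, we may take every $\xi_O$ nonzero.
\end{lemma}

\begin{proof}
Make the projective lines transverse to $\Sigma$. Say the $i$th meets it in $u_i$ positive and $v_i$ negative points, and put $N_i=u_i+v_i$ and $a_i=u_i-v_i$. Remove thin neighborhoods of the lines, a small ball missing $\Sigma$, and tubes missing $\Sigma$ that join the ball to these neighborhoods. What remains is $S^3\times I$. It contains a cobordism $S$ from a split union $Y=Y_1\sqcup\dots\sqcup Y_r$ to $J$, with $\chi(S)=\chi(\Sigma)-\sum N_i$. The link $Y_i$ consists of $N_i$ fibers in the boundary of the disk bundle of Euler number $+1$, so $Y_i^*=T(N_i,N_i)_{u_i,v_i}$. We discard any empty $Y_i$.

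Apply Lemma~\ref{lem:functional} to the Lee cycle of $Y_i^*$. By (L4), the resulting functional defines a class $\eta_i\in H^0(Y_i)$ in which the Lee class of the given orientation has nonzero coefficient. By Theorem~\ref{thm:ren},
\[\gr_0(\eta_i)\ge1-s(Y_i^*)=N_i-|a_i|(|a_i|-1).\]
Let $\xi$ be the image of $\bigotimes_i\eta_i$ under the map induced by $S$, where the empty product is $1\in H(\emptyset)$. Orientations of $S$ are the same as orientations of $\Sigma$, and distinct ones are distinct on $J$. So there is no cancellation, and all the assertions follow from (L5).
\end{proof}

\subsection{Trading the axis for two full twists}

\begin{lemma}\label{lem:trade}
Let $F\subset X_r$ be an oriented cobordism from $L$ to $L'$ meeting an axis concordance $C$ transversely in $p$ points. Let $\Sigma$ be $F$ with a small disk about each of these points removed. Then $\Sigma$ embeds properly in $Z_r$ with
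\[\partial\Sigma=J_2(L,L'\amalg Q),\qquad\delta(\Sigma)=\delta(F).\]
Here $Q$ consists of $p$ suitably oriented concentric nontrivial circles, and the incoming, outgoing and new boundary components go to $L^*$, $L'$ and $Q$ respectively. Every orientation of $\Sigma$ gives $L^*\amalg L'\amalg Q$ winding number zero.
\end{lemma}

\begin{proof}
Choose a tubular neighborhood $\nu C$ that is a standard thin tube about $U$ at each end and meets $F$ in $p$ fibers. Then $\Sigma$ is properly embedded in the exterior $E=X_r-\intr\nu C$.

Write $S^3=\partial(D^2\times D^2)$, so that $\partial D^2\times D^2$ is the thin tube and the circles $\{\mathrm{pt}\}\times S^1$ of the complementary solid torus $D^2\times S^1$ are the orbits of rotation about $U$. Cap off $S^3\times\{i\}$ with a copy $B_i=D_i\times D^2$ of this ball, $i=0,1$. We obtain $\widehat X\cong\#r\CP$, containing the null-homologous sphere $K=D_0\cup C\cup D_1$. The union $N=B_0\cup\nu C\cup B_1$ is a disk bundle over $K$ of Euler number $[K]^2=0$, and its exterior is $E$. The fiber orientations over $D_0$ and $D_1$ agree, because $C$ is an oriented cobordism from $U$ to $U$. Since the $D_i$ are contractible and $SO(2)$ is connected, there is a trivialization $N=K\times D^2$ extending the product structures on $B_0$ and $B_1$.

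Orient $K\times S^1$ as $\partial E$. Then $D_1\times S^1$ has its usual orientation and contains $L'$. The solid torus $D_0\times S^1$ has the opposite orientation and contains the reverse of $L$; after reflecting the coordinates of $D_0$, it contains $L^*$. The rest of $\partial\Sigma$ consists of the circles over $p$ points of $K$. Identify $K$ with the round sphere so that $D_0$, $D_1$ and these points lie in a standard row in the northern hemisphere $D$. Then
\[\partial\Sigma=M:=L^*\amalg L'\amalg Q\ \subset\ D\times S^1 .\]

Suppose an orientation of $\Sigma$ gives $M$ winding number $w$. Capping $\Sigma$ with a $2$--chain in $D\times D^2$ produces a cycle whose intersection number with $K$ is $\pm w$. Since $[K]=0$, we have $w=0$.

Let $R_\theta$ be rotation of $K$ about the poles. The loop $\theta\mapsto R_{\pm2\theta}$ is null-homotopic in $SO(3)$. Hence the diffeomorphism $(y,\theta)\mapsto(R_{\pm2\theta}y,\theta)$ of $\partial E$ is isotopic to the identity. For one choice of sign it carries $M$ to $M(2)\subset D\times S^1$. Extending the isotopy over a collar of $\partial E$, we move $\Sigma$ to a surface in $E$ with boundary $M(2)$.

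Now regard this surface as lying in $\widehat X-\intr(D\times D^2)\cong Z_r$. In the boundary sphere, $D\times S^1$ is an unknotted solid torus with its standard framing, and it has the same orientation as in $\partial E$. So the boundary link is $M(2)=J_2(L,L'\amalg Q)$.

Finally, $F$ and the new surface determine classes in $H_2(\widehat X)$ with the same image in $H_2(\widehat X,N)$. The map $H_2(\widehat X)\to H_2(\widehat X,N)$ is injective, because $[K]=0$. The two classes therefore agree. Since $\delta$ does not depend on the choice of orthonormal basis of $H_2(\widehat X)$, we get $\delta(\Sigma)=\delta(F)$.
\end{proof}

\section{Proof of Main Theorem}

Here is the main theorem in full.

\begin{theorem}\label{thm:main}
Let $L,L'$ be non-empty oriented annular links, and let $t\in[0,2]$.
\begin{enumerate}
\item Suppose $L\cup U$ and $L'\cup U$ are concordant oriented links in $S^3$, by a concordance joining $U$ to $U$. Then there are quasi-isomorphisms $\cC(L)\rightleftarrows\cC(L')$, filtered for both $j_0$ and $j_2$, that match the Lee classes of corresponding orientations up to nonzero scalars. In particular, $d_t(L)=d_t(L')$.
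\item If $L$ and $L'$ have the same winding number, then for every $m\ge1$,
\[s(J_m(L,L'))+1\ \le\ d_t(L')-d_t(L)\ \le\ -s(J_m(L',L))-1.\]
\item Let $F\subset X_r$ be an oriented cobordism from $L$ to $L'$, every component of which meets $L$. If $F$ meets some axis concordance transversely in $p$ points, then
\[d_t(L)-d_t(L')\ \le\ -\chi(F)+\delta(F)+p\min(t,2-t).\]
\item If, in addition, $r=0$ and every component of $F$ meets $L'$, then
\[|d_t(L)-d_t(L')|\ \le\ -\chi(F)+p\min(t,2-t).\]
\end{enumerate}
\end{theorem}

The proof rests on two propositions. The first removes the full twists.

\begin{proposition}\label{prop:untwist}
Let $M$ be a non-empty oriented annular link of winding number zero, and let $m\ge1$. There is a chain map $\phi:\cC(M(m))\to\cC(M)$ with the following properties.
\begin{enumerate}
\item For every orientation $O$ of winding number zero, $\phi(\fs_O)$ is a nonzero multiple of $\fs_O$.
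\item For every $\xi\in H^0(M(m))$, the class $\phi_*\xi$ is represented by a cycle $y\in\cC^0(M)$ with $\gr_t(y)\ge\gr_0(\xi)$ for all $t\in[0,2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a planar isotopy, some sector of the annulus meets the diagram of $M$ in $2n\ge2$ parallel arcs, $n$ in each direction. We draw $M(m)$ by inserting there a box containing $m$ positive full twists, and we order the crossings of the box last. Define $\Theta$ on both complexes using a radial arc $\gamma$ in this sector, disjoint from the box.

\emph{Step 1: the map.} Perform $2n$ saddle moves, nested around one side of the box and disjoint from $\gamma$, each joining a strand entering the box to the same strand leaving it. The result is the diagram of $M$ together with the closure $T$ of the box, which lies in a disk missing $\gamma$. We obtain a chain map
\[S:\cC(M(m))\to\cC(M)\otimes\cC(T)\]
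that lowers $\gr_0$ by at most $2n$. The box contains a pure braid, so the saddles are compatible with every orientation $O$ of $M$. By (L3) and (L5), $S(\fs_O)$ is a nonzero multiple of $\fs_O\otimes\fs_{O_T}$, where $O_T$ is the induced orientation of $T$.

If $O$ has winding number zero, then $(T,O_T)=T(2n,2mn)_{n,n}$. All these orientations have the same numbers of positive and negative crossings, so they define the same gradings on $\cC(T)$. Thus $\fs_{O_T}$ has homological degree $0$, and $\gr_0[\fs_{O_T}]=-2n$ by Theorem~\ref{thm:ren}. Lemma~\ref{lem:functional} provides $\lambda:\cC(T)\to\C$, nonzero on all these cycles and zero on basis elements with $j>-2n$. Set
\[\phi=(1\otimes\lambda)\circ S.\]
This chain map preserves homological degree and satisfies (1). It does not lower $\gr_0$, since $1\otimes\lambda$ raises $\gr_0$ by at least $2n$. Multiplication and comultiplication are maps of modules over $\C[x]/(x^2-1)$, and the points of $\gamma$ stay on $M$ throughout. Hence
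\begin{equation}\label{eq:commute}
\phi\,\Theta=\Theta\,\phi .
\end{equation}

\emph{Step 2: the homology of the box.} For a basis element of $\cC(M(m))$, let $h$ be the number of $1$--smoothings in the box minus $2mn^2$. Write $\partial=\partial'+\partial''$, where $\partial''$ changes smoothings inside the box and $\partial'$ changes those outside. The map $S$ carries $h$ to the homological degree of $\cC(T)$, and carries $\partial''$ to the differential of $\cC(T)$, up to the usual sign. Therefore
\begin{equation}\label{eq:kills}
\phi\,\partial''=0,\qquad\text{and $\phi$ vanishes in degrees $h\ne0$.}
\end{equation}

For a resolution $\rho$ of the crossings outside the box, let $\cP_\rho$ be the resulting diagram, with the box left intact. Up to signs and shifts of $j$, the complex $(\cC(M(m)),\partial'')$ is the direct sum of the Lee complexes of the $\cP_\rho$, and $\partial''_0$ is the sum of their Khovanov differentials.

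An orientation of $\cP_\rho$ with winding number $2w$ has $n+w$ strands running one way through the box and $n-w$ running the other. Two strands cross $2m$ times, and these crossings are negative exactly when the strands are antiparallel. So there are $2m(n^2-w^2)$ negative crossings, and the Lee cycle of this orientation lies in degree
\[h=-2mw^2 .\]
By (L1) and Lemma~\ref{lem:theta}(2), we conclude:
\begin{enumerate}
\item[(a)] The $\partial''$--homology in degree $h=0$ is spanned by classes of $\Theta$--invariant $\partial''$--cycles.
\end{enumerate}

Next, $\cP_\rho$ is a diagram of $M_\rho(m)$, where $M_\rho$ is the crossingless resolution of $M$ given by $\rho$. It has an even number $2l$ of nontrivial circles, since it meets $\gamma$ in $2n$ points. Orient $l$ of them in each direction, and orient the trivial circles arbitrarily. The winding number is zero, so $\cP_\rho$ has $2mn^2$ negative crossings, and $h$ is its usual homological degree. As an oriented link in $S^3$, it is the split union of an unlink and $T(2l,2ml)_{l,l}$, the latter being empty if $l=0$. Theorem~\ref{thm:stosic} gives:
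\begin{enumerate}
\item[(b)] The $\partial''_0$--homology vanishes in degrees $h>0$.
\end{enumerate}

\emph{Step 3: a symmetric representative.} By (b) and Lemma~\ref{lem:truncate}, $\xi$ has a representative $z$ with $\gr_0(z)=\gr_0(\xi)$ whose $h=0$ component $z_0$ is a $\partial''$--cycle. Put $y=\phi(z)$. By Step 1, $\gr_0(y)\ge\gr_0(\xi)$.

By (a), we can write $z_0=\zeta+\partial''\eta$ with $\Theta\zeta=\zeta$. No control on the gradings of $\zeta$ and $\eta$ is needed. By \eqref{eq:kills},
\[y=\phi(z_0)=\phi(\zeta),\]
and so $\Theta y=y$ by \eqref{eq:commute}. Lemma~\ref{lem:theta}(1) now gives $\gr_t(y)\ge\gr_0(y)\ge\gr_0(\xi)$ for all $t$. Discarding the components of $y$ in nonzero homological degrees does not change its class or lower its gradings. This proves (2).
\end{proof}

The second proposition turns such a cycle into a map.

\begin{proposition}\label{prop:map}
Let $L,L'$ be non-empty with the same winding number, let $m\ge1$, and let
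\[\xi=\sum\xi_{o_1,o_2}[\fs_{\bar o_1\amalg o_2}]\in H^0(J_m(L,L')),\]
where the sum is over orientations $o_1$ of $L$ and $o_2$ of $L'$ with equal winding numbers. There is a chain map $f:\cC(L)\to\cC(L')$ with
\[\gr_t(f(z))\ge\gr_t(z)+\gr_0(\xi)\quad\text{for all $z$ and all $t\in[0,2]$},\]
such that $[\fs_{o_2}]$ occurs in $f_*[\fs_{o_1}]$ iff $\xi_{o_1,o_2}\ne0$.

In particular, let $o,o'$ be the given orientations. If $o'$ is the unique $o_2$ with $\xi_{o,o_2}\ne0$, then
\begin{equation}\label{eq:key}
d_t(L')\ge d_t(L)+\gr_0(\xi).
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:untwist} to $M=L^*\amalg L'$. We get a cycle $y\in\cC(L^*)\otimes\cC(L')$ of degree $0$ with $\gr_t(y)\ge\gr_0(\xi)$ and
\[[y]=\sum c_{o_1,o_2}\,\xi_{o_1,o_2}\,[\fs_{\bar o_1}]\otimes[\fs_{o_2}],\qquad c_{o_1,o_2}\ne0 .\]
Define $f(z)=(\langle\,,\rangle\otimes1)(z\otimes y)$. This is a chain map because $y$ is a cycle and the pairing is a chain map. The grading estimate and the description of $f_*$ follow from (L4). Under the last hypothesis, $f_*[\fs_o]$ is a nonzero multiple of $[\fs_{o'}]$. Applying $f$ to a representative of $[\fs_o]$ of grading $d_t(L)$ gives \eqref{eq:key}.
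\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $o,o'$ be the orientations of $L,L'$.

(1) The concordance consists of an axis concordance $C\subset X_0$ and a union of annuli $F$ disjoint from it. By Lemma~\ref{lem:trade}, $J_2(L,L')$ bounds a copy of $F$ in $B^4$. Lemma~\ref{lem:adjunction} gives a class $\xi$ with $\gr_0(\xi)\ge0$, for which $\xi_{o_1,o_2}\ne0$ exactly when $F$ carries $o_1$ to $o_2$. The map $f$ of Proposition~\ref{prop:map} is filtered for every $j_t$. It matches the two bases (L1) up to nonzero scalars, so it is a quasi-isomorphism. Running the concordance backwards gives the other map.

(2) By (L2), one of the two classes $\xi=[\fs_{\bar o\amalg o'}]\pm[\fs_{o\amalg\bar o'}]$ has $\gr_0(\xi)=s(J_m(L,L'))+1$. Since $L$ is non-empty, $o\ne\bar o$, so \eqref{eq:key} applies and gives the first inequality. Exchanging $L$ and $L'$ gives the second.

(3) Let $\Sigma$ and $Q$ be as in Lemma~\ref{lem:trade}, and put $L''=L'\amalg Q$. Lemma~\ref{lem:adjunction} gives $\xi\in H^0(J_2(L,L''))$ with
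\[\gr_0(\xi)\ge\chi(F)-p-\delta(F).\]
It has the form required in Proposition~\ref{prop:map}, by the last sentence of Lemma~\ref{lem:trade}. Every component of $\Sigma$ meets $L^*$, so the given orientation of $\Sigma$ is the only one inducing $\bar o$ there, and its coefficient in $\xi$ is nonzero. By \eqref{eq:key},
\[d_t(L'')\ge d_t(L)+\chi(F)-p-\delta(F).\]
The complex $\cC(Q)$ has zero differential, and its Lee cycle contains a basis element with $j_t=-p|1-t|$. Extracting the coefficient of that element is a chain map $\cC(L')\otimes\cC(Q)\to\cC(L')$. It preserves the Lee cycle up to sign and raises $\gr_t$ by at least $p|1-t|$. Hence $d_t(L')\ge d_t(L'')+p|1-t|$. Combine the two inequalities, using $1-|1-t|=\min(t,2-t)$.

(4) Apply (3) also to $F$ and $C$ run backwards.
\end{proof}

\begin{remark}\label{rmk:compare}
In \cite[Thm.~1(5)]{GLW} the bound is written $(a_1-a_0)-b_0(1-t)$, where $a_1$ counts saddles, and $a_0$ and $b_0$ count annular and non-annular critical points of even index. Since $\chi(F)=a_0+b_0-a_1$, this is \eqref{eq:GLW}. The proof there tacitly assumes that $F$ has no other intersections with $U\times I$, and Section~\ref{sec:sharp} shows that this is needed. So $p=b_0$, and our parts (3) and (4) imply their parts (5) and (6). For $r=0$ and $C=U\times I$, the extension to arbitrary $p$ also follows readily from their methods.
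\end{remark}

\section{Applications}\label{sec:apps}

We begin with the comparison announced in the introduction.

\begin{corollary}\label{cor:sandwich}
If $K$ is an annular knot of winding number zero, then $s(K(m))\le d_t(K)+1\le s(K(-m))$ for all $m\ge1$ and $t\in[0,2]$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(2) with $L'=K$ and $L$ a trivial circle, for which $d_t=-1$. The links $J_m(L,K)$ and $J_m(K,L)$ are split unions of an unknot with $K(m)$ and with $K(-m)^*$. Their $s$--invariants are $s(K(m))-1$ and $-s(K(-m))-1$.
\end{proof}

In the next statement the axis may be knotted at the intermediate stages.

\begin{corollary}\label{cor:crossing}
Suppose $L'\cup U$ is obtained from $L\cup U$ by a sequence of link concordances and crossing changes, carrying the axis to the axis. Suppose that $p$ of the changes are between the axis and another component, and that all the others, including those of the axis with itself, turn a negative crossing into a positive one. Then
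\[d_t(L)\le d_t(L')+p\min(t,2-t).\]
\end{corollary}

\begin{proof}
The trace consists of an immersed union of annuli $F$ and an immersed annulus $C$. They meet in $p$ points, and all their self-intersections are positive. Replace a ball about each self-intersection by the disk bundle over $S^2$ of Euler number $+1$, in which the positive Hopf link bounds two oppositely oriented fibers. This makes $F$ and $C$ embedded and null-homologous in some $X_r$. Apply Theorem~\ref{thm:main}(3).
\end{proof}

The right-veering criterion of \cite{GLW} now applies to a whole link concordance class at once.

\begin{corollary}
Let $\sigma,\sigma'$ be $n$--braids such that $\widehat\sigma\cup U$ and $\widehat\sigma'\cup U$ are concordant as in Theorem~\ref{thm:main}(1). If $d_t(\widehat\sigma)$ has right-hand slope $n$ at some $t\in[0,1)$, then $\sigma'$ is right-veering.
\end{corollary}

\begin{proof}
The function $d_t(\widehat\sigma')$ has the same slopes, and an $n$--braid with right-hand slope $n$ somewhere in $[0,1)$ is right-veering \cite[Thm.~4]{GLW}.
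\end{proof}

One may also exchange the roles of knot and axis. If an oriented annular knot $K$ is unknotted in $S^3$, let $K^\vee$ be $U$, regarded as an annular knot with axis $K$.

\begin{corollary}
On annular knots that are unknotted in $S^3$, the function $K\mapsto d_t(K^\vee)$ is an invariant of concordance in $(A\times I)\times I$.
\end{corollary}

\begin{proof}
Such a concordance, together with $U\times I$, is a link concordance. Apply Theorem~\ref{thm:main}(1) with the other component as the axis.
\end{proof}

A concordance in $(A\times I)\times I$ always gives a concordance of $L\cup U$. We do not know whether the converse holds. By Theorem~\ref{thm:main}(1), $d_t$ cannot detect a counterexample.

\begin{question}
Are there annular links that are concordant together with their axes, but not concordant in $(A\times I)\times I$?
\end{question}

\section{Examples}\label{sec:examples}

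\subsection{The inequalities are sharp}\label{sec:sharp}
Let $W$ be the positively clasped Whitehead pattern. It is unknotted in $S^3$. It has an annular diagram with two crossings, both positive, whose oriented resolution has one trivial and two nontrivial circles. Let $W_n$ consist of $n$ coherently oriented parallel copies of $W$ with the Seifert framing. We draw it as the blackboard $n$--cable with two negative full twists added.

This diagram has writhe $2n^2-2n(n-1)=2n$. Its oriented resolution has $n$ trivial and $2n$ nontrivial circles. So for $t\in[0,1]$,
\[d_t(W_n)\ge\gr_t(\fs_o)=2n-n-2n(1-t)=-n+2nt .\]
In $S^3$ the link $W_n$ is an unlink, so $d_0(W_n)=-n$. Its wrapping number is at most $2n$. The wrapping number bounds the slopes of $d_t$, and $d_t=d_{2-t}$ \cite[Thm.~1]{GLW}. Hence, writing $O_n$ for $n$ trivial circles,
\begin{equation}\label{eq:W}
d_t(W_n)-d_t(O_n)=2n\min(t,2-t).
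\end{equation}

Pulling the axis across the $2n$ strands splits it from $W_n$. This gives a union of annuli from $W_n$ to $O_n$, without critical points, meeting $U\times I$ in $2n$ points. Thus equality holds in Theorem~\ref{thm:main}(3) for all $t$. The theorem shows that these $2n$ intersections cannot be reduced by knotting the axis concordance.

Both bounds of Corollary~\ref{cor:sandwich} are attained as well. The knot $W(1)$ is the figure-eight, $W(-1)$ is the right-handed trefoil, and $d_t(W)+1$ ranges over $[0,2]$.

\subsection{The hypotheses cannot be dropped}
The Whitehead link $W\cup U$ has a symmetry exchanging its components. So one crossing change of $U$ with itself, away from a neighborhood of $W$, turns it into an unlink. The same change turns $W_n\cup U$ into $O_n\cup U$. Its trace is a union of annuli $F$ from $W_n$ to $O_n$, disjoint from an immersed annulus with one double point. By \eqref{eq:W} and Corollary~\ref{cor:crossing}, the double point is negative. We can remove it in three ways, obtaining
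\begin{itemize}
\item a genus one cobordism $C\subset S^3\times I$;
\item an annulus $C\subset(S^3\times I)\#\CP$ representing twice a generator; or
\item a null-homologous annulus $C\subset(S^3\times I)\#\overline{\CP}$.
\end{itemize}
In each case $\chi(F)=0$, $[F]=0$ and $F\cap C=\emptyset$. For $0<t<2$, the difference \eqref{eq:W} is unbounded in $n$. So no correction term depending only on $t$, the ambient manifold, and the genus and homology class of $C$ extends Theorem~\ref{thm:main}(3) to any of these settings.

\subsection{A computation without a concordance}
Let $L_0\cup U$ be the untwisted Bing double of the figure-eight knot. Both components are unknotted, but the link is not slice \cite{Cha}. In particular, $L_0$ is not annularly concordant to a trivial circle. Nevertheless, every non-empty oriented link $L$ in a tubular neighborhood of $L_0$ satisfies
\[d_t(L)=s(L)-1\quad\text{for all }t\in[0,2].\]

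Indeed, the figure-eight can be unknotted by a crossing change of either sign. So there are null-homologous annuli in $X_1$ from it to the unknot and from the unknot to it. These annuli preserve Seifert framings. Carrying the satellite $L\cup U$ along them gives null-homologous concordances, in both directions, between $L\cup U$ and a link $L'\cup U$ in which the axis is split. By Theorem~\ref{thm:main}(3), $d_t(L)=d_t(L')$. The latter is constant in $t$, since $L'$ has a diagram on which $k$ vanishes.

\begin{thebibliography}{99}

\bibitem{APS} M.~Asaeda, J.~Przytycki and A.~Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004).

\bibitem{BW} A.~Beliakova and S.~Wehrli, \emph{Categorification of the colored Jones polynomial and Rasmussen invariant of links}, Canad. J. Math. 60 (2008).

\bibitem{Cha} J.~C.~Cha, \emph{Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers}, J. Eur. Math. Soc. 12 (2010).

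\bibitem{CKRS} J.~C.~Cha, T.~Kim, D.~Ruberman and S.~Strle, \emph{Smooth concordance of links topologically concordant to the Hopf link}, arXiv:1012.2045.

\bibitem{Chak} A.~Chakraborty, \emph{Invariants of annular links, cobordisms and transverse links from combinatorial link Floer complex}, arXiv:1910.07886.

\bibitem{Gluck} H.~Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. 104 (1962).

\bibitem{GLW} J.~E.~Grigsby, A.~M.~Licata and S.~M.~Wehrli, \emph{Annular Khovanov-Lee homology, braids, and cobordisms}, arXiv:1612.05953.

\bibitem{K} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).

\bibitem{Lee} E.~S.~Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005).

\bibitem{MMSW} C.~Manolescu, M.~Marengon, S.~Sarkar and M.~Willis, \emph{A generalization of Rasmussen's invariant, with applications to surfaces in some four-manifolds}, Duke Math. J. 172 (2023); arXiv:1910.08195.

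\bibitem{Martin} G.~Martin, \emph{Annular Rasmussen invariants: Properties and 3-braid classification}, arXiv:1909.09245.

\bibitem{Pardon} J.~Pardon, \emph{The link concordance invariant from Lee homology}, arXiv:1107.4702.

\bibitem{Ras} J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. 182 (2010); numbering as in arXiv:math/0402131.

\bibitem{Ren} Q.~Ren, \emph{Lee filtration structure of torus links}, arXiv:2305.16089.

\bibitem{RSWWZ} Q.~Ren, I.~Sullivan, P.~Wedrich, M.~Willis and M.~Zhang, \emph{Khovanov skein lasagna modules with $1$-dimensional inputs}, arXiv:2510.05273.

\bibitem{Rob} L.~Roberts, \emph{On knot Floer homology in double branched covers}, Geom. Topol. 17 (2013).

\bibitem{Roz} L.~Rozansky, \emph{A categorification of the stable $SU(2)$ Witten-Reshetikhin-Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

\bibitem{Sto} M.~Sto\v{s}i\'c, \emph{Khovanov homology of torus links}, Topology Appl. 156 (2009); numbering as in arXiv:math/0606656.

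\bibitem{TZ} L.~Truong and M.~Zhang, \emph{Annular link invariants from the Sarkar-Seed-Szab\'o spectral sequence}, arXiv:1909.05191.

\bibitem{Wil} M.~Willis, \emph{Khovanov homology for links in $\#^r(S^2\times S^1)$}, arXiv:1812.06584.

\bibitem{Yang} H.~Yang, \emph{Annular Khovanov homology and augmented links}, arXiv:2109.02036.

\end{thebibliography}
\end{document}
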